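\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ncna}{\mathbb{F}_{\bar{A},\bar{C}}[X]}
\newcommand{\cna}{\mathbb{F}_{\bar{A},C}[X]}
\newcommand{\cnaZ}{\mathbb{F}_{\bar{A},C}[Z]}
\newcommand{\Ad}{\mathbb{A}_d}
\newcommand{\Cd}{\mathbb{C}_d}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\poly}{\operatorname{poly}}

\title{Identity Testing Over Nonassociative Algebras\\ by Counting Subtree Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mukhopadhyay, Ramya and Shastri \cite{MRS25} gave three identity tests for nonassociative polynomials: a randomized black-box test, a deterministic white-box test, and a hitting set for circuits of small depth. We give short, self-contained proofs of all three, using the same algebras.
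\begin{itemize}
\item The absence of low-degree identities is read off from one matrix product. The commutative case follows by symmetrization.
\item The hitting set of size $(nsd)^{O(\Delta)}$, for $n$ variables, size $s$, degree $d$ and product depth $\Delta$, comes from one counting lemma: for any weights on the variables, the subtrees of the lightest monomials have at most $s$ different weights.
\item The same lemma gives hitting sets of size $(nsd)^{O(\log d)}$ for circuits of \emph{arbitrary} depth, a goal left open in \cite{MRS25}.
\end{itemize}
\end{abstract}

\section{Introduction}

Polynomial identity testing (PIT) asks whether an arithmetic circuit computes the zero polynomial. A white-box test may read the circuit, while a black-box test may only evaluate it. Over the usual polynomial ring a random evaluation solves the problem, and an efficient deterministic test would imply circuit lower bounds \cite{KI04}. The problem becomes more tractable when the variables satisfy fewer relations, since fewer terms can cancel.

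For noncommutative algebraic branching programs, Raz and Shpilka \cite{RS05} found a polynomial-time white-box test, and Forbes and Shpilka \cite{FS13} found a hitting set of quasipolynomial size. Polynomial size was reached recently \cite{OAI26,BLMSSS26}, using matrices whose dimension grows with the size of the program.

When associativity is dropped, monomials become binary trees. For $X=\{x_1,\dots,x_n\}$, we write $\cna$ for the commutative nonassociative polynomial algebra and $\ncna$ for the noncommutative one. Exponential lower bounds hold for circuits over these algebras \cite{HWY10,FLOS21}, and Arvind, Datta, Mukhopadhyay and Raja \cite{ADMR17} gave a white-box test over $\ncna$. Mukhopadhyay, Ramya and Shastri \cite{MRS25} extended the white-box test to $\cna$ and obtained the first black-box tests for both algebras. Their queries lie in explicit algebras $\Ad$ and $\Cd$ of dimension $d(d+1)^2+1$, where $d$ bounds the degree.

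This paper simplifies the proofs of \cite{MRS25}, above all that of the hitting set, which is the longest. The simplification also removes the restriction on depth.

\subsection{Our Results}

Throughout, $d\ge2$ and $\Delta\ge1$, and running time counts field operations. The hitting sets need $|\F|\ge(nsd)^c$ for an absolute constant $c$. The pair $(\mathcal P,\mathbb B)$ denotes either
\[
(\ncna,\ \Ad)\ \text{ in any characteristic,}\qquad\text{or}\qquad(\cna,\ \Cd)\ \text{ in characteristic other than }2 .
\]
The restriction on the characteristic is not stated in \cite{MRS25}, but it is necessary. The product of $\Cd$ is an anticommutator, so in characteristic $2$ the polynomial $x_1x_1$ vanishes on $\Cd$ and the statements about $\Cd$ are false. No other result below restricts the characteristic.

\subsubsection{Randomized black-box PIT (Section \ref{sec:random})}

The first result is a nonassociative counterpart of the Amitsur--Levitzki theorem \cite{AL50}.

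\begin{theorem}[{\cite[Lemma 1, Theorem 2]{MRS25}}]\label{thm:random}
A nonzero $f\in\mathcal P$ of degree at most $d$ is not an identity of $\mathbb B$. If all coordinates of $b_1,\dots,b_n\in\mathbb B$ are drawn independently and uniformly from a finite set $S\subseteq\F$, then
\[
\Pr[f(b_1,\dots,b_n)=0]\le d/|S| .
\]
\end{theorem}

We keep the substitution of \cite{MRS25}, which extends one from \cite{FS13}. The original proof tracks every entry of every monomial by induction, once for each algebra. We need only one row of one matrix product, and only for $\Ad$.

\subsubsection{Deterministic white-box PIT (Section \ref{sec:white})}

\begin{theorem}[{\cite[Theorem 3]{MRS25}}]\label{thm:white}
Whether a given circuit of size $s$ over $\cna$ computes zero can be decided deterministically in time $\poly(s,n)$, whatever its degree.
\end{theorem}

As in \cite{RS05,ADMR17,MRS25}, each monomial is represented by its vector of coefficients at the gates. We describe how these vectors multiply by a single bilinear map. This is the view of a circuit as a weighted tree automaton \cite{FLOS21}, and the test is then essentially Seidl's algorithm for such automata \cite{Sei90}.

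\subsubsection{Deterministic black-box PIT (Section \ref{sec:black})}

\begin{theorem}[{\cite[Theorem 4]{MRS25}}]\label{thm:hit}
In time $(nsd)^{O(\Delta)}$ one can list a set of $(nsd)^{O(\Delta)}$ points of $\mathbb B^n$ with the following property. Every nonzero $f\in\mathcal P$ of degree at most $d$ that has a circuit of size at most $s$ and product depth at most $\Delta$ is nonzero at one of the points.
\end{theorem}

There is a companion statement for ordinary polynomials (see Definition \ref{def:unamb}).

\begin{theorem}[{\cite[Theorem 5]{MRS25}}]\label{thm:unamb}
In time $(nsd)^{O(\Delta)}$ one can list a set of $(nsd)^{O(\Delta)}$ points of $\F^n$ with the following property. Every nonzero $f\in\F[z_1,\dots,z_n]$ of degree at most $d$ that has an unambiguous circuit of size at most $s$ and product depth at most $\Delta$ is nonzero at one of the points.
\end{theorem}

The proof in \cite{MRS25} homogenizes the circuit, converts it to an unambiguous circuit, and constructs a basis isolating weight assignment in the sense of Agrawal, Gurjar, Korwar and Saxena \cite{AGKS15}. That construction maintains a basis for each depth, verifies gate by gate that the basis survives the next step, and finally merges the bases.

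We neither homogenize nor construct bases. Lemma \ref{lem:few} shows that the subtrees of the lightest monomials have at most $s$ weights, for \emph{every} weight assignment. Hence, once the subtrees of height at most $r$ are told apart by weight, at most $s$ of them remain. These give at most $n+s^2$ candidates for the next height, few enough to be told apart by hashing.

Two ingredients are from \cite{AGKS15}: stacking hashed weights lexicographically, and asking whether a coefficient vector is spanned by lighter ones. Shrinking the set of lightest objects round by round follows Fenner, Gurjar and Thierauf \cite{FGT16}.

Since Lemma \ref{lem:few} does not mention depth, it also yields the following.

\begin{theorem}\label{thm:any}
Theorems \ref{thm:hit} and \ref{thm:unamb} hold with no restriction on the depth if both bounds $(nsd)^{O(\Delta)}$ are replaced by $(nsd)^{O(\log d)}$.
\end{theorem}

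The closest earlier result we know is that of Saptharishi and Tengse \cite{ST18}, who obtain this bound when all parse trees have one shape, or one of constantly many shapes. In \cite[Section 5]{MRS25}, quasipolynomial hitting sets for all depths appear as a consequence of a depth reduction that is posed as an open problem. We do not need that reduction.

\subsubsection*{Organization}
Section \ref{sec:prelim} has the definitions and two lemmas on monomials. Section \ref{sec:random} treats the randomized test and Section \ref{sec:det} the deterministic ones. Section \ref{sec:discuss} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\begin{defn}[Nonassociative polynomials]
A \emph{tree} is a rooted full binary tree with a variable at each leaf. The product $mm'$ joins the trees $m$ and $m'$ under a new root. The monomial $1$ and the ordered trees form a basis of $\ncna$. The monomial $1$ and the unordered trees form a basis of $\cna$. The \emph{degree} of a tree is its number of leaves, and a single leaf has \emph{height} $0$. A \emph{subtree} consists of a node and all its descendants. The degree and height of a polynomial are the maxima over its monomials.

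The \emph{content} $[m]$ of a tree is the ordinary commutative monomial formed by its leaves. Extended linearly, $f\mapsto[f]$ is a homomorphism onto $\F[X]$.
\end{defn}

A polynomial is an \emph{identity} of a unital algebra if it vanishes at all tuples of elements of that algebra.

\begin{defn}[Circuits]
A circuit has input gates labeled by variables or constants, sum gates, and product gates of fan-in two. Its \emph{size} is the number of gates, inputs included. Its \emph{product depth} is the largest number of product gates on a path. The product depth bounds the height of the polynomial computed.
\end{defn}

\begin{defn}[Unambiguity]\label{def:unamb}
Let $Z$ be a set of variables. Expanding a circuit for $f\in\F[Z]$ by distributivity alone produces constants and scalar multiples of trees. These trees are its \emph{reduced parse trees}. As in \cite[Section 1.1]{MRS25}, the circuit is \emph{unambiguous} if reduced parse trees with the same content are isomorphic. We call a polynomial $h\in\cnaZ$ \emph{unambiguous} if its monomials have distinct contents.
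\end{defn}

Thus an unambiguous circuit for $f$, when run in $\cnaZ$, computes an unambiguous $h$ with $[h]=f$ and $\deg h=\deg f$.

\begin{lemma}[\cite{DL78,Zip79,Sch80}]\label{lem:sz}
Let $P\in\F[y_1,\dots,y_N]$ be nonzero and let $S\subseteq\F$ be finite. Then $P$ vanishes on at most a $\deg P/|S|$ fraction of $S^N$. If $P$ has degree less than $|S|$ in each variable, it does not vanish on all of $S^N$.
\end{lemma}

\subsection{Two lemmas about nonassociative monomials}

Give the root of a tree level $1$, its children level $2$, and so on. Suppose that the $j$th leaf from the left of an ordered tree has label $x_{i_j}$ and level $l_j$. The next fact, familiar from prefix codes, is also used in \cite{MRS25}.

\begin{lemma}\label{lem:levels}
The sequence $(i_1,l_1),\dots,(i_e,l_e)$ determines the ordered tree.
\end{lemma}

\begin{proof}
Assign $[0,1)$ to the root, and divide the interval of each internal node equally between its two children. The leaves receive consecutive intervals of lengths $2^{1-l_1},\dots,2^{1-l_e}$, so the levels determine these intervals. The interval of a leaf determines its path from the root.
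\end{proof}

Now fix a circuit with $s$ gates over $\cna$. For a tree $m$, let $v(m)\in\F^s$ list the coefficients of $m$ at all the gates. For sets of trees $M$ and $M'$, write $v(M)=\{v(t):t\in M\}$ and $MM'=\{tt':t\in M,\ t'\in M'\}$.

\begin{lemma}\label{lem:span}
Suppose $v(m)\in\Span v(M)$ and $v(m')\in\Span v(M')$, where $M=M'$ if $m=m'$. Then $v(mm')\in\Span v(MM')$.
\end{lemma}

\begin{proof}
Let $c_g$ be the constant term at gate $g$. Define a bilinear map $*$ on $\F^s$ gate by gate. The coordinate $(u*u')_g$ is $0$ at an input gate, is the sum of the children's coordinates at a sum gate, and is
\[
u_{g_1}u'_{g_2}+c_{g_1}(u*u')_{g_2}+c_{g_2}(u*u')_{g_1}
\]
at a product gate $g=g_1\times g_2$. A tree of degree at least two splits at its root into a unique unordered pair of trees. Therefore
\begin{equation}\label{eq:star}
v(tt')=v(t)*v(t')+v(t')*v(t)\quad(t\ne t'),\qquad\qquad v(tt)=v(t)*v(t),
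\end{equation}
because the two sides obey the same recursion over the gates.

If $m\neq m'$, bilinearity writes $v(mm')$ as a combination of vectors $v(t)*v(t')+v(t')*v(t)$ with $t\in M$ and $t'\in M'$. Each of these is $v(tt')$ or $2v(tt')$. If $m=m'$ and $v(m)=\sum_i\alpha_iv(t_i)$ with distinct $t_i\in M$, then $v(mm)=\sum_{i\le j}\alpha_i\alpha_jv(t_it_j)$.
\end{proof}

\section{Randomized Black-box PIT}\label{sec:random}

\subsection{The noncommutative case}

\paragraph{The algebra $\Ad$ \cite{MRS25}.}
An element is a tuple $(a_1,\dots,a_d;\alpha)$ of $d$ matrices of order $d+1$ and a scalar. The product is
\[
(a;\alpha)\cdot(b;\beta)=(c;\alpha\beta),\qquad c_k=a_{k+1}b_{k+1}+\alpha b_k+\beta a_k,
\]
where $a_{d+1}=b_{d+1}=0$. The unit is $(0;1)$. Let $\lambda(a;\alpha)$ be $\alpha$ plus the sum of the first row of $a_1$.

Take variables $Z=\{z_{i,j,k}:i\in[n],\ j,k\in[d]\}$. With $E_{j,j+1}$ denoting a matrix unit, put
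\[
Z_i=(Z_{i,1},\dots,Z_{i,d};0),\qquad Z_{i,k}=\sum_{j=1}^d z_{i,j,k}E_{j,j+1}.
\]
We let the entries lie in $\cnaZ$, so that they remember their brackets. This makes no difference in the present section, but it gives the reduction of Section \ref{sec:reduction} for free. For $f\in\ncna$, define
\[
\tilde f=\lambda\bigl(f(Z_1,\dots,Z_n)\bigr)\in\cnaZ .
\]
Substituting scalars $\zeta\in\F^Z$ for the variables is a homomorphism, so
\begin{equation}\label{eq:eval}
\lambda\bigl(f(Z_1(\zeta),\dots,Z_n(\zeta))\bigr)=[\tilde f](\zeta).
\end{equation}

\begin{lemma}\label{lem:tilde}
If $f\in\ncna$ is nonzero of degree at most $d$, then $\tilde f$ is nonzero and unambiguous, and has the same degree and height as $f$. Moreover $[\tilde f]$ is multilinear.
\end{lemma}

\begin{proof}
Let $m$ be an ordered tree with leaf sequence $(i_1,l_1),\dots,(i_e,l_e)$, where $l_j\le e\le d$. Each multiplication in $\Ad$ lowers the index of the matrices by one. Hence the first matrix of $m(Z_1,\dots,Z_n)$ is
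\[
Z_{i_1,l_1}Z_{i_2,l_2}\cdots Z_{i_e,l_e},\qquad\text{bracketed as in }m.
\]
All factors are superdiagonal, so the first row has one nonzero entry, to which the $j$th factor contributes its $(j,j+1)$ entry. Thus $\tilde m$ is the tree $m$ with its $j$th leaf relabeled $z_{i_j,j,l_j}$. Its content is multilinear, and it determines $m$ by Lemma \ref{lem:levels}. Finally, $\tilde1=1$ and $f\mapsto\tilde f$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random} for $\Ad$]
The polynomial $[\tilde f]$ is nonzero and multilinear, so it is nonzero at some $0/1$ point. By \eqref{eq:eval}, $f$ is not an identity. Hence $\lambda(f(b_1,\dots,b_n))$, which is nonzero at that point, is a nonzero polynomial of degree at most $d$ in the coordinates of the $b_i$. Apply Lemma \ref{lem:sz}.
\end{proof}

\subsection{The commutative case}

\paragraph{The algebra $\Cd$ \cite{MRS25}.}
This is the vector space $\Ad$ with the product $a\odot b=a\cdot b+b\cdot a$. Here the characteristic is not $2$, and the unit is $(0;\frac12)$.

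We use the standard symmetrized product $\frac12(ab+ba)$. For $f\in\cna$, let $f^{\rm sym}\in\ncna$ be the value of $f$ at $x_1,\dots,x_n$ when $\ncna$ is given this product. Forgetting the order of children sends $f^{\rm sym}$ back to $f$, so $f^{\rm sym}\neq0$ if $f\ne0$. The degree and height are unchanged, and the circuit size grows by a constant factor. The map $a\mapsto2a$ is an isomorphism from $\Cd$ to $\Ad$ with the symmetrized product. So
\begin{equation}\label{eq:sym}
2f(b_1,\dots,b_n)=f^{\rm sym}(2b_1,\dots,2b_n),
\end{equation}
where the left side is evaluated in $\Cd$ and the right side in $\Ad$.

\begin{proof}[Proof of Theorem \ref{thm:random} for $\Cd$]
Apply the case of $\Ad$ to $f^{\rm sym}$ and the set $2S$, and use \eqref{eq:sym}.
\end{proof}

\section{Deterministic PIT}\label{sec:det}

\subsection{The white-box test}\label{sec:white}

\begin{proof}[Proof of Theorem \ref{thm:white}]
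Start with $M=\emptyset$. While some $m\in X\cup MM$ has $v(m)\notin\Span v(M)$, add $m$ to $M$. The constant terms and the vectors $v(x_i)$ are found by passes over the circuit, and the other vectors by \eqref{eq:star}. There are at most $s$ additions, so the time is $\poly(s,n)$.

At the end, Lemma \ref{lem:span} and induction on the degree give $v(m)\in\Span v(M)$ for every tree $m$. So the circuit computes zero exactly when its constant term is zero and every vector in $v(M)$ is zero at the output gate.
\end{proof}

\subsection{Hitting sets}\label{sec:black}

\subsubsection{Reduction to unambiguous polynomials}\label{sec:reduction}

Everything follows from one lemma. In this lemma and its proof, $Z=\{z_1,\dots,z_n\}$.

\begin{lemma}\label{lem:core}
In time $(nsd)^{O(\Delta)}$ one can list a set $H\subseteq\F^n$ of size $(nsd)^{O(\Delta)}$ with the following property. If $h\in\cnaZ$ is nonzero and unambiguous, has degree at most $d$ and height at most $\Delta$, and has a circuit of size at most $s$, then $[h]$ is nonzero at a point of $H$.
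\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:hit} and \ref{thm:unamb}]
Theorem \ref{thm:unamb} follows at once from the remark after Definition \ref{def:unamb}.

For Theorem \ref{thm:hit}, let $f\in\ncna$ be nonzero of degree at most $d$ and height at most $\Delta$, with a circuit of size $O(s)$. Run this circuit on $Z_1,\dots,Z_n$, one coordinate at a time. Each gate becomes $O(d^4)$ gates, so $\tilde f$ has a circuit of size $O(sd^4)$ in $nd^2$ variables. By Lemma \ref{lem:tilde}, Lemma \ref{lem:core} applies to $\tilde f$ with these parameters. By \eqref{eq:eval}, $f$ is nonzero at $(Z_1(\zeta),\dots,Z_n(\zeta))$ for some $\zeta\in H$. For $f\in\cna$, apply this to $f^{\rm sym}$ and halve the points, as \eqref{eq:sym} allows.
\end{proof}

\subsubsection{Isolation by counting weights}

A \emph{weight assignment} is a map $w:Z\to\mathbb N^k$. The weight of a tree, or of its content, is the sum of the weights of its leaves. Weights are compared lexicographically. The \emph{lightest} monomials of a polynomial are those of minimum weight.

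\begin{lemma}[Few weights]\label{lem:few}
Let $h\in\cnaZ$ be nonzero, with no constant term and with a circuit of size $s$. For every weight assignment, the subtrees of the lightest monomials of $h$ have at most $s$ different weights.
\end{lemma}

\begin{proof}
Call a tree $m$ \emph{redundant} if $v(m)\in\Span v(M)$, where $M$ is the set of all trees strictly lighter than $m$. In that case every product $mm'$ is redundant too: apply Lemma \ref{lem:span} with $M'=\{m'\}$ if $m'\ne m$, and with $M'=M$ if $m'=m$. So a tree that has a redundant subtree is redundant.

A lightest monomial of $h$ is not redundant, because its vector is nonzero at the output gate while the vectors of all lighter trees are zero there. Hence none of its subtrees is redundant. Finally, non-redundant trees of distinct weights have linearly independent vectors in $\F^s$, since the heaviest tree in a linear relation would be redundant.
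\end{proof}

We also need the usual hash weights \cite{KS01}. Given $K$, fix a prime $p$ with $nK^2+d<p\le2(nK^2+d)$. For $0\le a<p$, let $w_a(z_i)=a^i\bmod p$.

\begin{lemma}\label{lem:hash}
For any set of at most $K$ monomials of $\F[Z]$ of degree at most $d$, some $w_a$ is injective on the set.
\end{lemma}

\begin{proof}
Distinct exponent vectors $e,e'$ receive the same weight only if $a$ is one of the at most $n$ roots of the nonzero polynomial $\sum_i(e_i-e'_i)y^i\in\F_p[y]$. This excludes at most $nK^2<p$ values of $a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:core}]
Take $K=n+s^2$ and a set $S\subseteq\F$ of size $dp$. Let $H$ consist of the origin and the points given by
\begin{equation}\label{eq:H}
z_i=\prod_{r=0}^{\Delta}y_r^{\,w_{a_r}(z_i)},\qquad a_0,\dots,a_\Delta\in\{0,\dots,p-1\},\quad y_0,\dots,y_\Delta\in S .
\end{equation}
Then $|H|\le1+(dp^2)^{\Delta+1}$, and $H$ is listed within the stated time. Because $H$ contains the origin, we may assume that $h$ has no constant term.

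We choose $a_0,a_1,\dots,a_\Delta$ in turn. Let $L_r$ be the set of lightest monomials of $h$ under $(w_{a_0},\dots,w_{a_r})$, so that $L_r\subseteq L_{r-1}$. Let $P_r$ be the set of contents of the subtrees of height at most $r$ of the trees in $L_r$. At the start, $L_{-1}$ contains all monomials of $h$ and $P_{-1}=\emptyset$. We maintain the invariant
\[
w_{a_r}\text{ is injective on }P_r,\quad\text{and}\quad|P_r|\le s .
\]
Consider the subtrees of height at most $r$ of the trees in $L_{r-1}$. The content of each is a variable or a product of two members of $P_{r-1}$, so there are at most $K$ such contents. By Lemma \ref{lem:hash}, choose $a_r$ so that $w_{a_r}$ is injective on them. They include $P_r$. So the members of $P_r$ have distinct weights, and Lemma \ref{lem:few} gives $|P_r|\le s$.

The trees in $L_\Delta$ have equal weights and their contents lie in $P_\Delta$, so their contents are equal. As $h$ is unambiguous, $L_\Delta$ is a single tree. Its term cannot cancel under the substitution \eqref{eq:H}, which therefore turns $[h]$ into a nonzero polynomial in $y_0,\dots,y_\Delta$. This polynomial has degree less than $dp$ in each variable, so by Lemma \ref{lem:sz} it is nonzero somewhere on $S^{\Delta+1}$.
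\end{proof}

This completes the proofs of the theorems of \cite{MRS25}.

\subsubsection{Circuits of arbitrary depth}

To finish in $O(\log d)$ rounds, we double a size in each round instead of adding one to a height. Identify a node of a tree with the set of leaves below it. A \emph{piece} is a set of leaves of the form $u$, or of the form $u\setminus u'$ with $u'$ a node in the subtree of $u$. The empty set is a piece. The next lemma is the tree decomposition behind the depth reductions of \cite{VSBR83,ST18}.

\begin{lemma}\label{lem:five}
For $k\ge1$, a piece with at most $2k$ leaves is a disjoint union of at most five pieces with at most $k$ leaves each.
\end{lemma}

\begin{proof}
For a piece $u$ with $k<|u|\le2k$, let $t$ be a lowest node in the subtree of $u$ with $|t|>k$. Then $u\setminus t$ and the two children of $t$ are three pieces as required.

For a piece $u\setminus u'$, let $t$ be the last node on the path from $u$ to $u'$ with $|u\setminus t|\le k$. If $t=u'$, we are done. Otherwise let $t'$ be the next node on the path and $t''$ its sibling. Then
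\[
u\setminus u'=(u\setminus t)\sqcup(t'\setminus u')\sqcup t''.
\]
The second piece has fewer than $k$ leaves, because $|u\setminus t'|>k$. The third splits into at most three pieces by the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
It suffices to prove Lemma \ref{lem:core} with no bound on the height and with $R=\lceil\log_2d\rceil$ in place of $\Delta$, since Section \ref{sec:reduction} then applies unchanged. The weight of a piece is the weight of a subtree or a difference of two such weights. By Lemma \ref{lem:few}, the pieces of the lightest monomials therefore have at most $s+s^2$ different weights.

Repeat the proof of Lemma \ref{lem:core} with $K=n+1+(s+s^2)^5$. Now let $P_r$ be the set of contents of the pieces with at most $2^r$ leaves of the trees in $L_r$, and use the bound $|P_r|\le s+s^2$ in the invariant. In round $0$ the candidate contents are $1$ and the variables. In round $r\geq1$, Lemma \ref{lem:five} shows that every piece with at most $2^r$ leaves of a tree in $L_{r-1}$ has as its content a product of five members of $P_{r-1}$, some possibly equal to $1$. So there are at most $K$ candidates in each round, and the invariant is maintained as before.

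Every tree in $L_R$ is itself a piece with at most $2^R$ leaves, so its content lies in $P_R$. The last paragraph of that proof now applies.
\end{proof}

\section{Discussion}\label{sec:discuss}

\begin{enumerate}
\item \emph{Polynomial size and depth reduction.} Can the hitting sets of Theorem \ref{thm:any} be made polynomial in size, perhaps in algebras whose dimension grows with $s$, as in \cite{OAI26,BLMSSS26}? The depth reduction question of \cite{MRS25} for unambiguous circuits is also not settled here, since our argument never restructures a circuit.

\item \emph{Characteristic $2$.} Lemma \ref{lem:core} holds in every characteristic. So the black-box results for $\cna$ depend on the characteristic only through $\Cd$ and the symmetrization. It would be good to have an equally simple replacement for $\Cd$ in characteristic $2$.
\end{enumerate}

\begin{thebibliography}{BLMSSS26}

\bibitem[ADMR17]{ADMR17}
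V. Arvind, R. Datta, P. Mukhopadhyay and S. Raja. Efficient identity testing and polynomial factorization over non-associative free rings. MFCS 2017. arXiv:1705.00140.

\bibitem[AGKS15]{AGKS15}
M. Agrawal, R. Gurjar, A. Korwar and N. Saxena. Hitting-sets for ROABP and sum of set-multilinear circuits. \emph{SIAM J. Comput.} 44(3):669--697, 2015.

\bibitem[AL50]{AL50}
A. S. Amitsur and J. Levitzki. Minimal identities for algebras. \emph{Proc. Amer. Math. Soc.} 1:449--463, 1950.

\bibitem[BLMSSS26]{BLMSSS26}
S. Bhardwaj, F. Lakhani, P. Mukhopadhyay, R. Saptharishi, P. Shastri and A. K. Sinhababu. Hitting sets from derivations: Waring rank and noncommutative ABPs. arXiv:2609.34436, 2026.

\bibitem[DL78]{DL78}
R. A. DeMillo and R. J. Lipton. A probabilistic remark on algebraic program testing. \emph{Inform. Process. Lett.} 7(4):193--195, 1978.

\bibitem[FGT16]{FGT16}
S. Fenner, R. Gurjar and T. Thierauf. Bipartite perfect matching is in quasi-NC. STOC 2016.

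\bibitem[FLOS21]{FLOS21}
N. Fijalkow, G. Lagarde, P. Ohlmann and O. Serre. Lower bounds for arithmetic circuits via the Hankel matrix. \emph{Comput. Complexity} 30, 2021.

\bibitem[FS13]{FS13}
M. A. Forbes and A. Shpilka. Quasipolynomial-time identity testing of non-commutative and read-once oblivious algebraic branching programs. FOCS 2013.

\bibitem[HWY10]{HWY10}
P. Hrube\v{s}, A. Wigderson and A. Yehudayoff. Relationless completeness and separations. CCC 2010.

\bibitem[KI04]{KI04}
V. Kabanets and R. Impagliazzo. Derandomizing polynomial identity tests means proving circuit lower bounds. \emph{Comput. Complexity} 13:1--46, 2004.

\bibitem[KS01]{KS01}
A. Klivans and D. Spielman. Randomness efficient identity testing of multivariate polynomials. STOC 2001.

\bibitem[MRS25]{MRS25}
P. Mukhopadhyay, C. Ramya and P. Shastri. Efficient polynomial identity testing over nonassociative algebras. APPROX/RANDOM 2025, LIPIcs 353, article 56. Numbering follows arXiv:2509.11349.

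\bibitem[OAI26]{OAI26}
OpenAI. One rational matrix hitting point for noncommutative formulas. Preprint, \url{github.com/openai/math}, 2026.

\bibitem[RS05]{RS05}
R. Raz and A. Shpilka. Deterministic polynomial identity testing in non-commutative models. \emph{Comput. Complexity} 14:1--19, 2005.

\bibitem[Sch80]{Sch80}
J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27(4):701--717, 1980.

\bibitem[Sei90]{Sei90}
H. Seidl. Deciding equivalence of finite tree automata. \emph{SIAM J. Comput.} 19(3):424--437, 1990.

\bibitem[ST18]{ST18}
R. Saptharishi and A. Tengse. Quasi-polynomial hitting sets for circuits with restricted parse trees. FSTTCS 2018. arXiv:1709.03068.

\bibitem[VSBR83]{VSBR83}
L. G. Valiant, S. Skyum, S. Berkowitz and C. Rackoff. Fast parallel computation of polynomials using few processors. \emph{SIAM J. Comput.} 12(4):641--644, 1983.

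\bibitem[Zip79]{Zip79}
R. Zippel. Probabilistic algorithms for sparse polynomials. EUROSAM 1979.

\end{thebibliography}

\end{document}
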